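\documentclass[a4paper]{amsart}
\usepackage{amsmath,amssymb,amsthm,mathtools,enumerate}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}
\newtheorem{corollary}[thm]{Corollary}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}

\newcommand{\Q}{\mathbb{Q}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\HH}{\mathbb{H}}
\newcommand{\G}{\mathrm{MCG}}
\DeclareMathOperator{\trans}{trans}

\begin{document}
\title{The image of the Dehn twist coefficient}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine the image of the Dehn twist coefficient (DTC) for every surface of infinite type. It is always $\Q$ or $\R$. It is $\R$ exactly when the surface has infinite genus, or has an end that is an accumulation point of its own orbit, or is planar with connected boundary and a self-similar space of ends.

Feller, Hubbard, and Turner asked whether the DTC is surjective for all surfaces of infinite type. The answer is no: adding a single handle to their basic example makes every value rational. The main step shows that, in finite genus, an irrational DTC strongly restricts the action of a mapping class on the space of ends.
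\end{abstract}

\maketitle

\section{Introduction}

Surfaces are connected, oriented, and second countable. Their boundary may be non-compact and may have infinitely many components. Fix a surface $\Sigma$ and a compact boundary component $\partial$. We write $\G(\Sigma)$ for the group of isotopy classes of homeomorphisms of $\Sigma$ (equivalently, diffeomorphisms) that restrict to the identity on $\partial\Sigma$, and $T$ for the positive Dehn twist about $\partial$.

Feller, Hubbard, and Turner proved that exactly one homogeneous quasimorphism $\omega\colon\G(\Sigma)\to\R$ takes the value $1$ on $T$ and is non-negative on the $\partial$-right-veering classes \cite[Theorem~1]{FHT}. This is the \emph{Dehn twist coefficient (DTC)}. For surfaces of finite type it is the fractional Dehn twist coefficient, whose values are rational. For surfaces of infinite type, meaning that $\pi_1(\Sigma)$ is not finitely generated, they showed that the image of $\omega$ always contains $\Q$, and that it equals $\R$ for two families of surfaces \cite[Theorem~2 and Proposition~3]{FHT}. They asked whether it equals $\R$ for every surface of infinite type \cite[Question~4]{FHT}.

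We compute the image in all cases. Let $E$ be the space of ends of the interior of $\Sigma$, with the isolated end corresponding to $\partial$ left out. The group $\G(\Sigma)$ acts on this compact, totally disconnected space. When $\partial\Sigma=\partial$, it is simply the space of ends of $\Sigma$.

\begin{thm}\label{thm:main}
Let $\Sigma$ be of infinite type. The image of $\omega\colon\G(\Sigma)\to\R$ is $\R$ if at least one of the following conditions holds, and it is $\Q$ otherwise.
\begin{enumerate}[(a)]
\item\label{it:genus} $\Sigma$ has infinite genus.
\item\label{it:orbit} Some point of $E$ is an accumulation point of its own $\G(\Sigma)$-orbit.
\item\label{it:wheel} $\Sigma$ is planar, $\partial\Sigma=\partial$, and $E$ is homeomorphic to the one-point compactification of $\Z\times Y$ for some non-empty locally compact space $Y$.
\end{enumerate}
\end{thm}

The condition on $E$ in \eqref{it:wheel} is a reformulation of self-similarity in the sense of Mann and Rafi \cite{MR}; we only use the form stated here. For countable $E$ the theorem reads as follows.

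\begin{corollary}\label{cor:countable}
Let $\Sigma$ be of infinite type and finite genus, with $E$ countable. If $\Sigma$ is planar, $\partial\Sigma=\partial$, and $E$ has exactly one point of maximal Cantor--Bendixson rank, then the image of $\omega$ is $\R$. In every other case it is $\Q$.
\end{corollary}

\begin{proof}
Homeomorphisms preserve rank, and each point is isolated among the points of its rank, so \eqref{it:orbit} fails. There are finitely many points of maximal rank. Under \eqref{it:wheel}, none of them lies in $\Z\times Y$, so there is just one. Conversely, if $e$ is the only such point, then the one-point compactification of $\Z\times(E\setminus\{e\})$ has a single point of maximal rank, and this rank is that of $e$. It is therefore homeomorphic to $E$, by the classification of countable compact spaces \cite{MS}.
\end{proof}

For example, remove an infinite closed discrete set from the interior of $S^1\times[0,\infty)$. On this surface the wagon wheel maps of \cite{FHT} realize every irrational number. If one adds a handle, a second boundary circle, or a second end accumulated by punctures, then all values of the DTC become rational. Thus \cite[Question~4]{FHT} has a negative answer. On the other hand, the answer is positive for every surface of infinite genus, whatever its ends and boundary.

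The rationality part of Theorem~\ref{thm:main} comes from a statement about individual mapping classes. Recall that a \emph{minimal set} of a homeomorphism is a non-empty closed invariant set containing no smaller one.

\begin{thm}\label{thm:single}
Let $\Sigma$ be of infinite type and finite genus, and let $f\in\G(\Sigma)$ have $\omega(f)\notin\Q$. If $f$ has no infinite minimal set in $E$, then $\Sigma$ is planar, $\partial\Sigma=\partial$, and $f$ has exactly one periodic point in $E$.
\end{thm}

The maps we construct in infinite genus act trivially on $E$; see Proposition~\ref{prop:genus}. Together with Theorem~\ref{thm:single}, this gives the following.

\begin{corollary}\label{cor:pure}
Let $\Sigma$ be of infinite type. On the subgroup of $\G(\Sigma)$ acting trivially on $E$, the DTC takes all real values if $\Sigma$ has infinite genus, and only rational values if $\Sigma$ has finite genus.\qed
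\end{corollary}

\subsection*{Application: which surfaces admit irrational rotation behavior}
Let $N$ be a surface without boundary. In \cite[Section~7]{FHT}, the rotation number of a mapping class of $N$ at a fixed point is defined by replacing the point with a boundary circle and reducing the DTC modulo $\Z$. The class has \emph{irrational rotation behavior} there if this number is irrational. The notion was proposed with a view to the program of Bestvina, Fanoni, and Tao \cite{BFT} towards a Nielsen--Thurston classification in infinite type. Theorem~\ref{thm:main}, applied to the complement of an open disk in $N$, says where it occurs.

\begin{corollary}\label{cor:behavior}
A surface $N$ of infinite type without boundary has a mapping class with irrational rotation behavior at a fixed point if and only if $N$ has infinite genus, or some end is an accumulation point of its own orbit, or $N$ is planar with space of ends as in \eqref{it:wheel}. In these cases every rotation number occurs.\qed
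\end{corollary}

\subsection*{Relation to earlier work on rotation numbers}
The surfaces for which surjectivity is proved in \cite[Section~5]{FHT} are infinite connected sums of copies of one surface, and surfaces having a disk minus a Cantor set as a connected summand. The first family uses the wagon wheel maps. The second uses Denjoy homeomorphisms of the circle, as in \cite{CalegariChen}. Our construction for \eqref{it:wheel} is a variant of the wagon wheel map. For \eqref{it:genus} we join a wagon wheel to a shift by infinitely many tubes. For \eqref{it:orbit} we approximate a Denjoy minimal set by periodic orbits that carry the remaining ends, using Kakutani--Rokhlin partitions as in \cite{HPS}.

We work with the action on the conical circle studied by Bavard and Walker \cite{BW}, who proved that elements acting loxodromically on the loop graph have rational rotation number. Theorem~\ref{thm:single} instead deduces rationality from the action on the ends. It is analogous to results of Cartwright and Littlewood \cite{CL} and of Koropecki, Le Calvez, and Nassiri \cite{KLN}, which relate prime ends rotation numbers to periodic points on the boundary of an invariant disk. Those results assume that area is preserved, or a non-wandering condition, and we do not use them. However, Lemma~\ref{lem:shadow} is inspired by the use of maximal cross-cuts in \cite{KLN}.

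\subsection*{Organization}
Section~\ref{sec:trans} expresses the DTC as a translation number. In Section~\ref{sec:rays} we associate a family of disjoint geodesic rays to each class with irrational DTC, and in Section~\ref{sec:rational} we use these rays to prove Theorem~\ref{thm:single}. Section~\ref{sec:construct} contains the three constructions. The proof of Theorem~\ref{thm:main} is completed in Section~\ref{sec:proof}. Section~\ref{sec:free} treats mapping classes that permute boundary circles.

\section{The Dehn twist coefficient as a translation number}\label{sec:trans}

In this section we fix notation and recall some standard facts. Assume that $\pi_1(\Sigma)$ is not abelian. Let $X$ be the interior of $\Sigma$, and let $p$ be the end of $X$ corresponding to $\partial$. Choose a locally finite pants decomposition of $X$, and give $X$ a hyperbolic metric in which the pants curves are geodesics of length $1$ and the isolated planar ends are cusps. This metric is complete. It contains no half-plane, since its injectivity radius is bounded above.

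Write $X=\HH/\Gamma$, where $\HH$ is the upper half-plane, $\infty$ lies over $p$, and the stabilizer of $\infty$ in $\Gamma$ is generated by $\tau(z)=z+1$. For a complete hyperbolic surface without boundary and without half-planes, every $\Gamma$-orbit in $\partial\HH=\R\cup\{\infty\}$ is dense, and every lift of a homeomorphism extends to a homeomorphism of $\HH\cup\partial\HH$; see \cite[Sections~2 and~3]{CC}.

Let $f$ be a homeomorphism of $X$ that is the identity near $p$. It has a unique lift that is the identity on a horoball at $\infty$. We denote this lift and its extension by $f$ as well. The lift normalizes $\Gamma$ and acts on $\R$ by an increasing homeomorphism commuting with $\tau$. Its \emph{translation number} is
\[\trans(f)\coloneqq\lim_{n\to\infty}\frac{f^n(x)-x}{n},\qquad x\in\R.\]
This is a homogeneous quasimorphism, and $\trans(f^n\tau^m)=n\trans(f)+m$. If $m\in\Z$ and $f(x)\geq x+m$ for some $x$, then $\trans(f)\geq m$; the same holds with both inequalities reversed. See \cite[Section~5]{Ghys}.

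Every element of $\G(\Sigma)$ has a representative that is the identity near $\partial$. The resulting homeomorphism of $\R$ is determined by the action on $\pi_1(\Sigma,x_0)$, where $x_0\in\partial$. So we obtain an action of $\G(\Sigma)$ on $\R$. The next lemma is well known in finite type; see \cite[Theorem~4.16]{IK}.

\begin{lemma}\label{lem:trans}
After conjugating by $z\mapsto-\bar z$ if necessary, $\omega(f)=\trans(f)$ for all $f\in\G(\Sigma)$.
\end{lemma}

\begin{proof}
A loop at $x_0$ that is not boundary parallel determines an element $\gamma\in\Gamma\setminus\langle\tau\rangle$, hence a point $\gamma(\infty)\in\R$. Orient $\R$ so that a loop lying to the right of another gives a point that is at least as large. A $\partial$-right-veering class $f$ then satisfies $f(\gamma(\infty))\geq\gamma(\infty)$, so $\trans(f)\geq0$. The twist $T$ acts on $\pi_1(\Sigma,x_0)$ by conjugation with the boundary loop, hence on $\R$ by $\tau^{\pm1}$. Since $T$ is right-veering, $\trans(T)=1$. Now apply the uniqueness in \cite[Theorem~1]{FHT}.
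\end{proof}

We will also use the classification of surfaces \cite{Richards} in two ways. If $X$ has finite genus, its end compactification is a closed surface $S$, so $X=S\setminus(E\cup\{p\})$ and every homeomorphism of $X$ extends to $S$. Secondly, if two planar surfaces have compact boundaries with the same number of components, then any homeomorphism between their spaces of ends, together with any matching of their boundary circles, is induced by a homeomorphism of the surfaces.

\section{The rays of a mapping class with irrational DTC}\label{sec:rays}

Throughout this section, $f$ is a homeomorphism of $X$ that is the identity near $p$, and $\lambda\coloneqq\trans(f)$ is irrational. In particular, $f^n\tau^m$ has no fixed point in $\R$ unless $n=m=0$.

By Poincar\'e's theorem there is a continuous non-decreasing map $h\colon\R\to\R$ with $h\circ\tau=h+1$ and $h\circ f=h+\lambda$. The measure $\nu\coloneqq dh$ has no atoms and is invariant under $f$ and $\tau$. Its support $M$ is closed, is invariant under $f$ and $\tau$, and has no isolated points. We call the components of $\R\setminus M$ \emph{gaps}. As $h$ is uniformly continuous, for each $\delta>0$ there is an $\eta>0$ such that
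\begin{equation}\label{eq:length}
\text{every interval $I$ with $\nu(I)\geq\delta$ has Euclidean length at least $\eta$.}
\end{equation}
For $\theta\in M$, let $r_\theta$ be the image in $X$ of the vertical geodesic from $\infty$ to $\theta$. We call these geodesics the \emph{rays of $f$}.

\begin{lemma}\label{lem:gap}
For every $\gamma\in\Gamma\setminus\langle\tau\rangle$, the point $\gamma(\infty)$ lies in a gap, and $\gamma(M)$ lies in the closure of that gap.
\end{lemma}

\begin{proof}
Set $y\coloneqq\gamma(\infty)$. We first claim that there are no $a,b\in M$ with $\gamma(b)\in\R$ such that $a$ lies strictly between $y$ and $\gamma(b)$.

Suppose that $y<a<\gamma(b)$; the other case is symmetric. Choose compact intervals $I$ and $J$, containing $a$ and $b$ in their interiors, such that $\gamma(J)\subset\R$ and $y<I<\gamma(J)$. Both have positive measure. By \eqref{eq:length} there is an $\eta>0$ such that all the intervals $f^n(I)$ and $f^n(J)$ have length at least $\eta$. Put $\gamma_n\coloneqq f^n\gamma f^{-n}\in\Gamma$ and $y_n\coloneqq\gamma_n(\infty)=f^n(y)$. Applying $f^n$ gives
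\[y_n<f^n(I)<\gamma_n(f^n(J)),\qquad\text{so}\qquad\gamma_n(f^n(J))\subset(y_n+\eta,\infty).\]
If $c_n$ is the lower left entry of a matrix in $\mathrm{SL}_2(\R)$ representing $\gamma_n$, then
\[\gamma_n^{-1}(w)=\gamma_n^{-1}(\infty)-\frac{1}{c_n^2(w-y_n)}.\]
Hence $f^n(J)$ has length at most $1/(c_n^2\eta)$, which yields $c_n^2\leq\eta^{-2}$.

Take $t>0$ so large that the distinct $\Gamma$-translates of the horoball $\{\operatorname{Im}z>t\}$ are disjoint. Its image under $\gamma_n$ is a Euclidean disk tangent to $\R$ at $y_n$, of diameter $1/(c_n^2t)\geq\eta^2/t$. Only finitely many disjoint disks of this size or larger can be tangent to $\R$ in $[0,1]$. So two of the points $y_n=f^n(y)$ agree modulo $\Z$, contradicting the irrationality of $\lambda$. This proves the claim.

Since $M$ is unbounded in both directions, $\gamma(M)$ has points on both sides of $y$. Since $M$ has no isolated points, the claim shows that $y\notin M$. Likewise $\gamma^{-1}(\infty)\notin M$, that is, $\gamma(M)\subset\R$. Finally, apply the claim with $a$ an endpoint of the gap containing $y$.
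\end{proof}

Let $\Omega\subset\HH$ be the set of points lying strictly outside every semicircle whose diameter is a gap. It is the interior of the convex hull of $M\cup\{\infty\}$.

\begin{prop}\label{prop:rays}
If $\theta,\theta'\in M$ and $\theta-\theta'\notin\Z$, then $r_\theta$ and $r_{\theta'}$ are disjoint. Moreover, the image of $\Omega$ in $X$ has infinite area.
\end{prop}

\begin{proof}
Let $\gamma\in\Gamma\setminus\langle\tau\rangle$. By Lemma~\ref{lem:gap}, $\gamma$ maps the convex hull of $M\cup\{\infty\}$ into the closed half-plane under the semicircle over one gap. This half-plane misses $\Omega$ and all vertical geodesics ending in $M$. This proves the first statement, and it shows that $\Omega/\langle\tau\rangle$ embeds in $X$.

By the same lemma, $M$ misses the dense orbit of $\infty$. So $M/\Z$ is a Cantor set, and there are infinitely many gaps modulo $\Z$. Each gap spans, together with $\infty$, an ideal triangle whose interior lies in $\Omega$. These interiors are disjoint and have area $\pi$.
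\end{proof}

In particular, we recover the classical rationality statement, by an argument in the spirit of Nielsen.

\begin{corollary}\label{cor:finite}
If $X$ has finite area, every homeomorphism of $X$ that is the identity near $p$ has rational translation number.\qed
\end{corollary}

Let $c$ be a simple closed geodesic in $X$. Each lift $\ell$ of $c$ is a semicircle, and we call the open interval between its endpoints a \emph{shadow} of $c$. The ray $r_\theta$ crosses $c$ if and only if $\theta$ lies in a shadow of $c$. Write $f[\ell]$ for the geodesic joining the images under $f$ of the endpoints of $\ell$. These geodesics are exactly the lifts of the closed geodesic $f[c]$ isotopic to $f(c)$. Thus $f$ maps the shadows of $c$ onto those of $f[c]$.

\begin{lemma}\label{lem:shadow}
Suppose that some ray of $f$ crosses $c$. Then $c$ has a shadow $I$ meeting $M$ with the following property: for all $k,l,m\in\Z$, the interval $f^k\tau^m(I)$ is not properly contained in a shadow of $f^l[c]$.
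\end{lemma}

\begin{proof}
Some shadow of $c$ meets $M$, so it has positive measure. The lifts of $c$ form a locally finite family and miss a horoball at $\infty$. Hence, modulo $\tau$, only finitely many shadows are longer than any given positive number. By \eqref{eq:length}, the measures of the shadows of $c$ attain a maximum $\delta>0$, and modulo $\tau$ only finitely many shadows attain it.

Let $\mathcal S$ be the set of all shadows of measure $\delta$ of all the geodesics $f^l[c]$. It consists of finitely many orbits of the group $\langle f,\tau\rangle$. Two members of one orbit are never properly nested, since otherwise a non-trivial element of this group would map a compact interval into itself and have a fixed point. So $\mathcal S$ has a member that is maximal under inclusion. Its whole orbit consists of maximal members, and contains a shadow $I$ of $c$. Any shadow of $f^l[c]$ containing $f^k\tau^m(I)$ has measure $\delta$, so it belongs to $\mathcal S$ and equals $f^k\tau^m(I)$.
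\end{proof}

\section{Periodic ends and rationality}\label{sec:rational}

In this section we prove Theorem~\ref{thm:single}. We keep the notation of Section~\ref{sec:rays} and assume that $X=S\setminus(E\cup\{p\})$ has finite genus. The idea is that if the rays of $f$ come arbitrarily close to a periodic end, then all but finitely many ends can be filled in without changing the translation number.

By a \emph{geodesic disk} we mean a closed disk in $S\setminus\{p\}$ whose boundary is a closed geodesic of $X$. Every non-isolated point of $E$ has a neighborhood basis of geodesic disks, bounded by pants curves. Let $E_f$ be the set of non-isolated points $e\in E$ such that the boundary of every geodesic disk containing $e$ is crossed by some ray of $f$.

\begin{lemma}\label{lem:Ef}
The set $E_f$ is closed, $f$-invariant, and non-empty.
\end{lemma}

\begin{proof}
A geodesic disk is a neighborhood of each end it contains, so $E_f$ is closed. If $B$ is a geodesic disk, then $f[\partial B]$ bounds a geodesic disk containing the same ends as $f(B)$. The ray $r_\theta$ crosses $\partial B$ exactly when $r_{f(\theta)}$ crosses $f[\partial B]$. This gives invariance.

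Suppose that $E_f$ is empty. By compactness, the non-isolated points of $E$ are covered by finitely many geodesic disks whose boundaries are crossed by no ray. The complement of these disks in $X$ has finite area, since it is relatively compact apart from finitely many cusps. Every shadow of their boundaries lies in a gap, so no lift of these boundaries meets $\Omega$. As $\Omega$ is connected and contains a horoball at $\infty$, its image lies in that complement. This contradicts Proposition~\ref{prop:rays}.
\end{proof}

\begin{prop}\label{prop:periodic}
Suppose that $e\in E_f$ is a periodic point of $f$. Then $S$ is a sphere and $e$ is the only periodic point of $f$ in $E$.
\end{prop}

\begin{proof}
Assume otherwise. If $S$ has positive genus, let $\bar X\coloneqq S\setminus\{p,e\}$. If $S$ is a sphere, choose a second periodic point $e'\in E$ and let $\bar X\coloneqq S\setminus\{p,e,e'\}$. In both cases $\bar X$ contains $X$ and has negative Euler characteristic. Give it a complete hyperbolic structure of finite area that agrees with that of $X$ near $p$, and write $\bar X=\HH/\bar\Gamma$. We can normalize so that the inclusion $X\subset\bar X$ lifts to a map $\iota\colon\HH\to\HH$ that is the identity on a horoball at $\infty$. It induces a homomorphism $\iota_*\colon\Gamma\to\bar\Gamma$ with $\iota_*(\tau)=\tau$.

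Let $g$ be any positive power of $f$ that fixes each point of $S\setminus\bar X$. It extends to a homeomorphism $\bar g$ of $\bar X$, and the preferred lifts satisfy $\iota\circ g=\bar g\circ\iota$. We will show that
\begin{equation}\label{eq:compare}
|\trans(g)-\trans(\bar g)|\leq1.
\end{equation}
Applied to all positive powers of $g$, this gives $\trans(g)=\trans(\bar g)$. That is a contradiction, because the first number is irrational and the second is rational by Corollary~\ref{cor:finite}.

\smallskip
\emph{Step 1: two small disks.}
Choose a geodesic disk $D$ containing $e$ and no other point of $S\setminus\bar X$. Choose a geodesic disk $B$ containing $e$ such that $B\cup g(B)$ lies in the interior of $D$. Since $\partial D$ is a geodesic, $g[\partial B]$ lies in $D$. It bounds a geodesic disk $B'\subset D$, which also contains $e$. Let $\mathcal L$ be the set of all lifts of $\partial B$ and $\partial B'$ to the universal cover of $X$.

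In $\bar X$, the set $D\setminus\{e\}$ is a once-punctured disk. The components of its preimage in the universal cover of $\bar X$ correspond bijectively to the parabolic fixed points of $\bar\Gamma$ lying over $e$. For $\ell\in\mathcal L$, the connected set $\iota(\ell)$ lies in one component; let $a(\ell)\in\R$ be the corresponding point. Then
\begin{equation}\label{eq:meet}
a(\ell)=a(\ell')\qquad\text{whenever }\ell\cap\ell'\neq\emptyset.
\end{equation}
If $\gamma$ generates the stabilizer of $\ell$ in $\Gamma$, then $\iota_*(\gamma)$ is parabolic with fixed point $a(\ell)$. Since $\iota_*(g\gamma g^{-1})=\bar g\,\iota_*(\gamma)\,\bar g^{-1}$, every lift $\ell$ of $\partial B$ satisfies
\begin{equation}\label{eq:equiv}
a(\tau^m\ell)=a(\ell)+m\qquad\text{and}\qquad a(g[\ell])=\bar g(a(\ell)).
\end{equation}

\smallskip
\emph{Step 2: monotonicity.}
Call $\ell\in\mathcal L$ \emph{outermost} if its shadow is not properly contained in the shadow of another member of $\mathcal L$. Let $\ell$ and $\ell'$ be outermost, and let $\theta<\theta'$ be points of $M$ in their respective shadows with $\theta'-\theta\notin\Z$. We claim that $a(\ell)\leq a(\ell')$.

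Follow the vertical geodesic from $\infty$ towards $\theta$ until its image in $X$ first meets $B\cup B'$. This happens on some $\ell_1\in\mathcal L$, no later than the crossing with $\ell$. If $\ell_1$ were disjoint from $\ell$, its shadow would properly contain that of $\ell$. So they meet, and $a(\ell_1)=a(\ell)$ by \eqref{eq:meet}. View this initial segment of $r_\theta$ as a path in $\bar X$, and continue it inside $(B\cup B')\setminus\{e\}$ so that it eventually runs straight out of the cusp $e$. In the universal cover of $\bar X$, the resulting path has a lift $\beta$ that starts down the vertical line over $\theta$ and converges to $a(\ell)$. Define $\beta'$ in the same way from $\theta'$.

Suppose that $a(\ell)\neq a(\ell')$. The initial segments of $\beta$ and $\beta'$ are disjoint by Proposition~\ref{prop:rays}. Their continuations are disjoint because they lie in different components of the preimage of $D\setminus\{e\}$. Apart from its endpoint, each initial segment misses the preimage of $B\cup B'$, which contains both continuations. So $\beta$ and $\beta'$ are disjoint. By the Jordan curve theorem they reach $\R$ in the order in which they leave $\infty$, that is, $a(\ell)<a(\ell')$. This proves the claim.

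\smallskip
\emph{Step 3: the comparison.}
Since $e\in E_f$, Lemma~\ref{lem:shadow} applies to $\partial B$. Let $I$ be the shadow it provides and $\ell$ the corresponding lift. Then $g[\ell]$ and all the $\tau^m\ell$ are outermost. Pick $\theta\in I\cap M$. As $g(\theta)-\theta\notin\Z$, there is an integer $m$ with
\[\theta+m<g(\theta)<\theta+m+1.\]
These three points of $M$ lie in the shadows of $\tau^m\ell$, $g[\ell]$, and $\tau^{m+1}\ell$. By Step~2 and \eqref{eq:equiv},
\[a(\ell)+m\leq\bar g(a(\ell))\leq a(\ell)+m+1.\]
Hence $\trans(g)$ and $\trans(\bar g)$ both lie in $[m,m+1]$, which proves \eqref{eq:compare}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:single}]
By Lemma~\ref{lem:Ef}, $E_f$ contains a minimal set. It is finite by assumption, so it is a periodic orbit. Proposition~\ref{prop:periodic} shows that $\Sigma$ is planar and that $f$ has exactly one periodic point in $E$.

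Suppose that $\Sigma$ has a boundary component $b\neq\partial$. Represent $f$ by a homeomorphism that is the identity near an interval of $b$. Form $\Sigma^+$ by attaching a one-holed torus along this interval, and extend $f$ by the identity to $f^+\in\G(\Sigma^+)$. On the interior this amounts to adding a handle in a region where $f$ is the identity, so neither $E$ nor the action on it changes.

The inclusion $\Sigma\subset\Sigma^+$ is $\pi_1$-injective, so it preserves the left-to-right order of loops based on $\partial$. The DTC of a class is determined by comparing the images of a single such loop under its powers and under the powers of $T$ \cite[Section~3]{FHT}. Hence $\omega(f^+)=\omega(f)\notin\Q$. By the first paragraph $\Sigma^+$ is planar, which is absurd.
\end{proof}

\section{Realizing any irrational number}\label{sec:construct}

In this section we fix $\lambda\in\R\setminus\Q$ and realize it under each of the conditions in Theorem~\ref{thm:main}. One lemma computes the DTC in all three cases.

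\begin{lemma}\label{lem:compute}
Let $F$ be an orientation preserving homeomorphism of $\Sigma$ that is the identity on $\partial\Sigma\setminus\partial$ and has rotation number $\pm\lambda+\Z$ on $\partial$. Suppose there is a proper ray $\rho$ in $X\cup\partial$, meeting $\partial$ exactly in its initial point, with $F^n(\rho)\cap\rho=\emptyset$ for all $n\neq0$. Then some $f\in\G(\Sigma)$ has $\omega(f)=\lambda$ and acts on $E$ as $F$ or $F^{-1}$ does.
\end{lemma}

\begin{proof}
Attach a collar to $\partial$, and extend $F$ over it using an isotopy from $F|_\partial$ to the identity. This gives a mapping class $f$ of a surface homeomorphic to $\Sigma$. Choose the hyperbolic structure on its interior so that the open collar is a cusp neighborhood $U$, bounded by the image of a horizontal line $L\subset\HH$. The preferred lift of $f$ preserves $L$ and has translation number $\lambda'\in\pm\lambda+\Z$ on it.

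Let $\tilde\rho$ be a lift of $\rho$ that starts on $L$. It stays below $L$ and leaves every compact set. A geodesic from $p$ to $p$ meets the complement of $U$ in a compact set, so a tail of $\tilde\rho$ avoids all of its lifts. Since the orbit of $\infty$ is dense, any two points of $\partial\HH$ are separated by a lift of such a geodesic. Hence $\tilde\rho$ converges to a point $a\in\partial\HH$. A tail of $\tilde\rho$ avoids a $\tau$-invariant family of vertical lines, so $a\neq\infty$.

Let $n\neq0$ and $m$ be integers with $n\lambda'+m>0$. The path $f^n\tau^m(\tilde\rho)$ starts on $L$ to the right of $\tilde\rho$, stays below $L$, and is disjoint from $\tilde\rho$. Thus $f^n\tau^m(a)\geq a$, and $n\,\omega(f)+m\geq0$ by Lemma~\ref{lem:trans}. As $n$ may have either sign, $\omega(f)=\lambda'$. Now replace $f$ by a suitable $T^kf^{\pm1}$.
\end{proof}

Fix a Denjoy homeomorphism $\varphi$ of $S^1$ with rotation number $\lambda+\Z$; see \cite[Section~5]{Ghys}. Its minimal set $C$ is a Cantor set, and the iterates of any component of $S^1\setminus C$ are pairwise disjoint.

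\subsection{A wagon wheel with unbounded pieces}\label{ssec:wheel}
Let $W\coloneqq S^1\times[0,\infty)$. Choose a component $G_0$ of $S^1\setminus C$ and a closed interval $J_0\subset G_0$. For $n\in\Z$ set
\[G_n\coloneqq\varphi^n(G_0),\qquad J_n\coloneqq\varphi^n(J_0),\qquad V_n\coloneqq J_n\times[|n|+2,\infty).\]
The map $\varphi\times\mathrm{id}$ sends $V_{n-1}$ to $J_n\times[|n-1|+2,\infty)$. A homeomorphism with compact support in $G_n\times(|n|,|n|+4)$ carries this set onto $V_n$. These supports are disjoint and locally finite. Composing $\varphi\times\mathrm{id}$ with all these homeomorphisms gives a homeomorphism $F_W$ of $W$ such that
\[F_W(V_n)=V_{n+1}\quad\text{for all }n\in\Z.\]
It agrees with $\varphi\times\mathrm{id}$ on $\partial W$ and on $C\times[0,\infty)$. For any $y\in C$, the ray $\rho_W\coloneqq\{y\}\times[0,\infty)$ misses all the $V_n$ and has pairwise disjoint iterates.

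\begin{prop}\label{prop:wheel}
If \eqref{it:wheel} holds, then $\lambda\in\omega(\G(\Sigma))$.
\end{prop}

\begin{proof}
The space $Y$ is locally compact, second countable, and totally disconnected, so it embeds as a closed subset of a half-line. Choose a closed copy $Z_0\subset V_0$ of $Y$ on a vertical half-line, and let $Z\coloneqq\bigcup_nF_W^n(Z_0)$. The $V_n$ are disjoint, closed, and locally finite, so $Z$ is a closed copy of $\Z\times Y$. The planar surface $W\setminus Z$ has one boundary circle, and its space of ends is the one-point compactification of $Z$. It is therefore homeomorphic to $\Sigma$. Apply Lemma~\ref{lem:compute} to $F_W$ and $\rho_W$.
\end{proof}

\subsection{Surfaces of infinite genus}

\begin{prop}\label{prop:genus}
If $\Sigma$ has infinite genus, then some $f\in\G(\Sigma)$ acts trivially on $E$ and has $\omega(f)=\lambda$.
\end{prop}

\begin{proof}
Choose a closed disk $D_0\subset V_0$ and put $D_n\coloneqq F_W^n(D_0)$. On the half-plane $R\coloneqq\R\times[0,\infty)$ consider the homeomorphism
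\[F_R(s,t)\coloneqq(s+\min\{t,1\},t),\]
and let $D_n'\subset R$ be the disk of radius $1/4$ about $(n,2)$. Choose an orientation reversing homeomorphism $\psi\colon\partial D_0\to\partial D_0'$. Remove the interiors of all $D_n$ from $W$ and of all $D_n'$ from $R$, and glue $\partial D_n$ to $\partial D_n'$ by $F_R^n\psi F_W^{-n}$.

The resulting oriented surface $P$ has infinite genus. It has one end, since the gluing circles join every neighborhood of the end of $W$ to every neighborhood of the end of $R$. Its boundary consists of the circle $\partial W$ and the line $\partial R$. The maps $F_W$ and $F_R$ fit together to a homeomorphism $F$ of $P$ that is the identity on this line.

Next we embed $P$ in $\Sigma$. The interior of $\Sigma$ contains disjoint one-holed tori that converge to an end of $\Sigma$. Treating them as points for the moment, choose a properly embedded ray from $\partial$ to this end that misses them and otherwise lies in the interior. Join each torus to the ray by an arc in the interior that misses the other tori, so that these arcs also converge to the end. After passing to a subsequence, the arcs are disjoint. Let $P_0$ be a closed regular neighborhood of the union of $\partial$, the ray, the arcs, and the tori. It is closed in $\Sigma$ and meets $\partial\Sigma$ only in $\partial$. It has one end and infinite genus, and its boundary consists of $\partial$ and a line.

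Up to homeomorphism there is only one orientable surface with one end and infinite genus whose boundary is a line. This is a case of the classification of Brown and Messer \cite{BM}; see also \cite[Section~3]{Dickmann}. Capping off the boundary circles, we conclude that $P\cong P_0$. Transport $F$ to $P_0$ and extend it to $\Sigma$ by the identity. The result is the identity near all points of $E$ but one, so it acts trivially on $E$. Apply Lemma~\ref{lem:compute} with the ray $\rho_W$.
\end{proof}

\subsection{An end that is accumulated by its orbit}
We cannot expect an end as in \eqref{it:orbit} to have a neighborhood in $E$ that is a Cantor set, or that contains two disjoint copies of itself. We will instead find a Cantor set near this end whose complement splits into pieces that can be permuted periodically.

\begin{prop}\label{prop:orbit}
If \eqref{it:orbit} holds, then $\lambda\in\omega(\G(\Sigma))$.
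\end{prop}

\begin{proof}
By Proposition~\ref{prop:genus} we may assume that $X=S\setminus(E\cup\{p\})$ has finite genus. Let $x\in E$ be an accumulation point of its orbit. Each boundary component of $\Sigma$ determines an end of $X$. These ends, and all their limits, are fixed by $\G(\Sigma)$, whereas $x$ is not. So there is a closed disk $\Delta\subset S$ around $x$, with $\partial\Delta\subset X$, that contains none of them. Then $\Delta\cap X$ is closed in $\Sigma$. Joining it by a band to a collar of $\partial$ gives a planar subsurface $P_0$, closed in $\Sigma$, with two boundary circles and with space of ends $U_0\coloneqq\Delta\cap E$. We construct the required map on $P_0$.

\smallskip
\emph{Step 1: towers in $C$.}
Put $Q_0\coloneqq S^1$, and choose closed arcs $Q_1\supset Q_2\supset\cdots$ with endpoints outside $C$ whose intersection is a single point of $C$. We define finite clopen partitions $\mathcal P_n$ of $C$, starting with $\mathcal P_0\coloneqq\{C\}$.

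Let $n\geq1$. By minimality, the first return time of $\varphi$ to $Q_n\cap C$ is finite and locally constant. Partition $Q_n\cap C$ into finitely many non-empty clopen sets $A$ such that the return time is a constant $r$ on $A$, and each of
\[A,\ \varphi(A),\ \dots,\ \varphi^{r-1}(A)\]
has diameter less than $1/n$ and lies in one member of $\mathcal P_{n-1}$. We call this sequence a \emph{tower of level $n$} and its terms \emph{floors}. The floors of all towers of level $n$ partition $C$; this is $\mathcal P_n$. We regard $C$ as the single floor of a tower of level $0$.

The \emph{children} of $A\in\mathcal P_n$ are the members of $\mathcal P_{n+1}$ that it contains. All floors of a tower have the same number of children. Indeed, if $A$ and $\varphi(A)$ are consecutive floors of level $n$, then $\varphi(A)$ misses $Q_{n+1}$. So no child of $A$ is the last floor of its tower, and $\varphi$ maps the children of $A$ onto the children of $\varphi(A)$.

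\smallskip
\emph{Step 2: a matching decomposition of $U_0$.}
Fix a metric on $E$. We choose clopen neighborhoods $U_n$ of $x$ in $E$ and, for $A\in\mathcal P_n$, embeddings $j_A\colon U_n\to U_0$ with clopen image. Let $j_C$ be the identity.

Suppose level $n$ is done, and let $m$ be the largest number of children of a member of $\mathcal P_n$. By the choice of $x$, there are $g_1,\dots,g_m\in\G(\Sigma)$ such that the $g_i(x)$ are distinct points of $U_n$. Take $U_{n+1}$ so small that the sets $g_i(U_{n+1})$ are disjoint subsets of $U_n$, and all the sets $j_Ag_i(U_{n+1})$ have diameter less than $1/(n+1)$. If $A_1,\dots,A_k$ are the children of $A\in\mathcal P_n$, set $j_{A_i}\coloneqq j_A\circ g_i|_{U_{n+1}}$. By Step~1, the number $k$ depends only on the tower $\sigma=\sigma(A)$ of $A$. The same is then true of the compact set
\[L_\sigma\coloneqq U_n\setminus\bigl(g_1(U_{n+1})\cup\dots\cup g_k(U_{n+1})\bigr).\]
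For $y\in C$, the sets $j_A(U_n)$ with $y\in A\in\mathcal P_n$ are nested and shrink to a point $j(y)$. For fixed $n$ the sets $j_A(U_n)$ are disjoint, so $j$ is injective. By construction,
\begin{equation}\label{eq:decomp}
U_0=j(C)\sqcup\bigsqcup_{n\geq0}\ \bigsqcup_{A\in\mathcal P_n}j_A(L_{\sigma(A)}).
\end{equation}

\smallskip
\emph{Step 3: a homeomorphism of the annulus.}
Let $\sigma=(A,\dots,\varphi^{r-1}(A))$ be a tower of level $n$. Choose $y\in A$, and in each floor $A'=\varphi^i(A)$ mark the point $y_{A'}\coloneqq\varphi^i(y)$. The points $y$ and $\varphi^r(y)$ lie in the interior of $Q_n$, while $\varphi^i(y)\notin Q_n$ for $0<i<r$. Choose an orientation preserving homeomorphism $\kappa_\sigma$ of $S^1$, supported in $Q_n$, with $\kappa_\sigma(\varphi^r(y))=y$. Then $\kappa_\sigma\varphi$ cyclically permutes the marked points of $\sigma$.

Assign disjoint closed intervals $H_\sigma\subset(2^{-n-1},2^{-n})$ to the towers of level $n$, and identify each $L_\sigma$ with a subset of $H_\sigma$. Choose a path $\kappa_t$, for $t\in[-1,2]$, of orientation preserving homeomorphisms of $S^1$ such that
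\begin{itemize}
\item $\kappa_t=\mathrm{id}$ for $t\leq0$ and for $t=2^{-n}$, $n\geq0$;
\item $\kappa_t$ is supported in $Q_n$ for $t\in[2^{-n-1},2^{-n}]$;
\item $\kappa_t=\kappa_\sigma$ for $t\in H_\sigma$, and $\kappa_2=\varphi^{-1}$.
\end{itemize}
This is possible because the orientation preserving homeomorphisms supported in $Q_n$ form a path-connected group. Continuity at $t=0$ holds because the $Q_n$ shrink to a point. Now
\[F(s,t)\coloneqq(\kappa_t\varphi(s),t)\]
is a homeomorphism of $S^1\times[-1,2]$. It equals $\varphi\times\mathrm{id}$ for $t\leq0$, is the identity for $t=2$, and preserves the compact set
\[Z\coloneqq(C\times\{0\})\cup\bigcup_{n\geq0}\ \bigcup_{A\in\mathcal P_n}\{y_A\}\times L_{\sigma(A)}.\]

Define $\Psi\colon Z\to U_0$ by $\Psi(y,0)\coloneqq j(y)$ and $\Psi(y_A,u)\coloneqq j_A(u)$ for $u\in L_{\sigma(A)}$. It is a bijection by \eqref{eq:decomp}, and it is continuous on each of the open subsets $\{y_A\}\times L_{\sigma(A)}$ of $Z$. If $y\in A\in\mathcal P_n$, then $Z\cap(A\times[0,2^{-n-1}))$ is a neighborhood of $(y,0)$ in $Z$, and $\Psi$ maps it into $j_A(U_n)$. So $\Psi$ is continuous everywhere, hence a homeomorphism.

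It follows that $(S^1\times[-1,2])\setminus Z$ is homeomorphic to $P_0$, with $S^1\times\{-1\}$ corresponding to $\partial$. Transport $F$ to $P_0$ and extend it to $\Sigma$ by the identity. For $y\in C$, the ray $\{y\}\times[-1,0)$ is proper and has pairwise disjoint iterates. So Lemma~\ref{lem:compute} applies.
\end{proof}

\section{Proof of Theorem~\ref{thm:main}}\label{sec:proof}

It remains to pass from the dynamical conclusion of Theorem~\ref{thm:single} to the topological condition \eqref{it:wheel}. A point $y$ is \emph{recurrent} for $f$ if $f^{n_k}(y)\to y$ for some sequence $n_k\to\infty$.

\begin{lemma}\label{lem:selfsimilar}
Let $f$ be a homeomorphism of an infinite, compact, metrizable, totally disconnected space $E$ with exactly one recurrent point $e$. Then $Y\coloneqq E\setminus\{e\}$ is homeomorphic to $\Z\times Y$.
\end{lemma}

\begin{proof}
The point $e$ is fixed, so $Y$ is invariant. Let $K\subset L$ be compact open subsets of $Y$. We claim that $K$ is homeomorphic to a compact open subset of $Y\setminus L$.

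Every forward orbit visits $L$ with frequency zero. Otherwise a limit of averages along an orbit would be an invariant probability measure giving positive mass to $L$, and $L$ would contain a recurrent point by Poincar\'e recurrence. Let $w\colon Y\to\Z$ be $1$ on $K$, $0$ on $L\setminus K$, and $-1$ on $Y\setminus L$. For $y\in K$, the sums
\[s_n(y)\coloneqq w(y)+w(f(y))+\dots+w(f^n(y))\]
start at $1$, change by at most one at each step, and tend to $-\infty$. Let $n(y)$ be the first $n$ with $s_n(y)=0$. The function $n(\cdot)$ is locally constant, and $y\mapsto f^{n(y)}(y)$ is a local homeomorphism from $K$ to $Y\setminus L$.

This map is injective. Indeed, if $y\neq y'$ have the same image, we may assume that $j\coloneqq n(y)-n(y')>0$. Then $y'=f^j(y)$ and $s_{j-1}(y)=s_{n(y)}(y)-s_{n(y')}(y')=0$, contradicting the choice of $n(y)$. This proves the claim.

A compact open subset of $\Z\times Y$ is a finite disjoint union of compact open subsets of $Y$. Applying the claim to these in turn, we can embed it as a compact open subset of $Y$ that avoids any given compact set. Conversely, a compact open subset of $Y$ embeds in $\{n\}\times Y$, which avoids any given compact set for large $n$. Therefore a homeomorphism between compact open subsets of $Y$ and $\Z\times Y$ can be extended to another such homeomorphism whose domain, or whose range, contains any given compact open set. Alternating these extensions along exhaustions of the two spaces gives the desired homeomorphism.
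\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
The image of $\omega$ contains $\Q$ by \cite[Proposition~3]{FHT}. If \eqref{it:genus}, \eqref{it:orbit}, or \eqref{it:wheel} holds, it contains every irrational number by Proposition~\ref{prop:genus}, \ref{prop:orbit}, or \ref{prop:wheel}, respectively.

Conversely, suppose that $\omega(f)\notin\Q$ and that \eqref{it:genus} and \eqref{it:orbit} fail. A recurrent point that is not periodic is an accumulation point of its orbit. So every recurrent point of $f$ in $E$ is periodic, and in particular every minimal set is finite. By Theorem~\ref{thm:single}, $\Sigma$ is planar, $\partial\Sigma=\partial$, and $f$ has exactly one recurrent point in $E$. The space $E$ is infinite, as $\Sigma$ is planar and of infinite type. Lemma~\ref{lem:selfsimilar} now gives \eqref{it:wheel}.
\end{proof}

\section{Mapping classes that permute boundary components}\label{sec:free}

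The DTC is also defined in \cite{FHT} on the group $\G(\Sigma,\partial)$, in which only $\partial$ is required to be fixed. When $\partial\Sigma=\partial$ the two groups coincide, so the negative answer to \cite[Question~4]{FHT} holds for both. The classification also carries over when all boundary components are compact. In that case each boundary circle other than $\partial$ corresponds to an isolated point of $E$, which we call \emph{marked}. We do not treat $\G(\Sigma,\partial)$ for surfaces with non-compact boundary components.

\begin{prop}\label{prop:free}
Let $\Sigma$ be of infinite type with all boundary components compact. Then Theorem~\ref{thm:main} holds for $\G(\Sigma,\partial)$, with orbits in \eqref{it:orbit} taken under this group and with \eqref{it:wheel} replaced by the following condition: $\Sigma$ is planar, and $E$ is homeomorphic to the one-point compactification of $\Z\times Y$ in such a way that the marked points correspond to $\Z\times Y'$ for some $Y'\subset Y$.
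\end{prop}

\begin{proof}
Let $\Sigma'\coloneqq X\cup\partial$. Restriction defines a homomorphism $\G(\Sigma,\partial)\to\G(\Sigma')$, which preserves $\omega$ by Lemma~\ref{lem:trans}. Its image is the stabilizer of the set of marked points. Indeed, a homeomorphism preserving this set can be isotoped to permute disjoint punctured disks around the marked points by standard identifications, and it then extends over the boundary circles.

The classes realizing rational numbers, and those of Proposition~\ref{prop:genus}, fix all of $\partial\Sigma$. For the other two constructions we work in $\Sigma'$, choosing the homeomorphisms between surfaces so that they induce the given homeomorphisms between spaces of ends. The map in Proposition~\ref{prop:wheel} shifts the factor $\Z$, so it preserves the marks. In Proposition~\ref{prop:orbit}, take the $g_i$ in the stabilizer. Then all the $j_A$ preserve marks, and $j(C)$ contains no isolated point, so the resulting map preserves the marks too.

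For the converse, argue as in Section~\ref{sec:proof}, applying Theorem~\ref{thm:single} to $\Sigma'$. The homeomorphism in Lemma~\ref{lem:selfsimilar} is pieced together from restrictions of powers of $f$, so it respects the marks.
\end{proof}

\end{document}
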